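# Sharp boundary gradient estimates for linear laminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for parabolic and elliptic systems whose coefficients are merely measurable in one direction. Dong and Xiong bounded the gradient in a cone at a point where the boundary is tangent to the layers. We prove the global bound $|Du|\lesssim \rho^{-N\theta}$, where $\rho$ is the distance to the boundary and $\theta$ is the sine of the angle between the boundary and the layers. In every bounded $C^{1,\delta}$ domain, all solutions have bounded gradient on a given set if and only if $\theta\log(1/\rho)$ is bounded on that set. In particular, the cone can be replaced by a region with exponential contact, and this is optimal. For symmetric systems we also prove global Hölder continuity with an exponent greater than $1/2$, whatever the contrast.

## 1. Introduction

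### 1.1. Setting

Let $d\ge2$. Write $x=(x',x^d)$, $z=(t,x)$, $z'=(t,x')$, and $|z_1-z_2|=|t_1-t_2|^{1/2}+|x_1-x_2|$. Put
$$Z_r(y)=\{x:|x'-y'|<r,\ |x^d-y^d|<r\},\qquad Q_r(t,y)=(t-r^2,t)\times Z_r(y).$$
Euclidean balls are denoted by $B_r$, and centres at the origin are omitted. We write $(F)_Q$ for the average of $F$ over $Q$. The parabolic Hölder seminorm of order $\alpha\in(0,1]$ is $[F]_\alpha$, and $[F]'_\alpha$ is the same seminorm restricted to pairs of points with equal $x^d$.

Let $\Omega\subset\mathbb R^d$ be open with $0\in\partial\Omega$. We consider $\mathbb R^n$-valued weak solutions $u\in L^2_tH^1_x$ of
$$\mathcal Pu:=-u_t+\operatorname{div}(ADu+Bu)+\hat BDu+Cu=\operatorname{div}g+f\quad\text{in }Q_{10}\cap(\mathbb R\times\Omega).\tag{1.1}$$
We impose the zero Dirichlet condition: $\zeta u\in L^2_tH^1_0(\Omega)$ for every $\zeta\in C_c^\infty(Z_{10})$. We extend $u$ by zero to $Q_{10}$. Elliptic systems are included as steady states.

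The coefficients and data are measurable on $\mathbb R^{d+1}$. The coefficients are bounded by $K$, and $A=(A^{ij})_{i,j\le d}$ consists of $n\times n$ matrices with $A^{ij}\xi_j\cdot\xi_i\ge K^{-1}|\xi|^2$. Let
$$\|u\|_{L^2(Q_{10})}+\|f\|_\infty+\|g\|_\infty\le M .$$

Let $\bar F_{z,r}(x^d)$ be the average of $F$ in the variables $z'$ over the cross-section of $Q_r(z)$, and let $\operatorname{osc}(F;z,r)=(|F-\bar F_{z,r}|^2)^{1/2}_{Q_r(z)}$. We use one of two hypotheses.

**(D)** For all $z$ and $r\le1$,
$$\operatorname{osc}(A;z,r)+\operatorname{osc}(B;z,r)\le\omega(r),\qquad \operatorname{osc}(g;z,r)\le M\omega(r),$$
where $\omega$ is continuous and increasing, $\omega(r)\ge r$, and $\int_0^1\omega(r)\,dr/r<\infty$.

**(H)** For some $\delta\in(0,1)$, we have $[A]'_\delta+[B]'_\delta\le K$ and $[g]'_\delta\le M$.

Condition (H) is the hypothesis of Dong and Xiong [DX]. (Data given only in the domain can be extended slice by slice by McShane's formula.) It implies (D) with $\omega(r)=Nr^\delta$. Neither condition requires any regularity in $x^d$.

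Set
$$U=A^{dj}D_ju+B^du-g_d,\qquad V=(D_{x'}u,\,U).$$
Then $|Du|\le N(|V|+|u|+|g|)$ almost everywhere. Unlike $Du$, the function $V$ is continuous in the interior, so we state pointwise bounds for $V$.

### 1.2. Previous results

Interior Lipschitz estimates for laminates are due to Chipot, Kinderlehrer and Vergara-Caffarelli [CKV]. Dong [D] proved them under (D), and proved Hölder continuity of $V$ under (H). Related results cover composites with inclusions [LV, LN, DXu], and flat boundaries parallel to the layers [DJ]. Finitely many materials with interfaces meeting the boundary are treated in [MERS, Dr].

For general laminates and curved boundaries, the best results known to me are those of [DX]. Assume (H), and let $\Omega$ be of class $C^{1,\delta}$.

* If $e_d$ is the inner normal at $0$, then $u$ is Lipschitz and $V$ is $\delta$-Hölder in the cone $\{x^d>|x'|\}$ near $0$ [DX, Theorem 2.1].
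* Near a general boundary point, $u$ is Hölder continuous with a small exponent depending on the ellipticity [DX, Theorem 2.2].

### 1.3. New results

For $x\in\Omega$ let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$, and fix a nearest boundary point $\hat x$. For $y\in\mathbb R^d$, let $\beta(y,r)$ be the least $b\in[0,1]$ such that
$$Z_r(y)\cap\{x^d>y^d+br\}\subset\Omega,\qquad Z_r(y)\cap\{x^d<y^d-br\}\cap\Omega=\emptyset .$$
Thus $\beta$ measures flatness relative to the layers. Note that $r\beta(y,r)$ is nondecreasing in $r$.

If $\Omega$ is $C^1$ with inner unit normal $\nu=(\nu',\nu^d)$, put $\theta(y)=|\nu'(y)|$ for $y\in\partial\Omega$, and $\theta(x)=\theta(\hat x)$ for $x\in\Omega$.

**Theorem 1 (pointwise bound).** *Assume (D), and let $\Omega$ be any open set with $0\in\partial\Omega$. There is $N_*=N_*(d,n,K,\omega)\ge1$ such that, for $-1<t<0$ and $x\in\Omega\cap B_1$,*
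$$|V(t,x)|+\frac{|u(t,x)|}{\rho(x)}\le N_*M\exp\Big(N_*\int_{\rho(x)}^1\beta(\hat x,r)\,\frac{dr}r\Big).\tag{1.2}$$
*If $\Omega$ is a bounded $C^{1,\mathrm{Dini}}$ domain, then, with $N=N(d,n,K,\omega,\Omega)$,*
$$|V(t,x)|+\frac{|u(t,x)|}{\rho(x)}\le NM\,\rho(x)^{-2N_*\theta(x)}.\tag{1.3}$$

**Theorem 2 (the sets on which the Lipschitz estimate holds).** *Let $\Omega$ be a bounded $C^{1,\delta}$ domain, and let $\Sigma\subset\Omega\cap B_1$ be any set. The following are equivalent.*

*(a) $L:=\sup_{\Sigma}\theta\log(1/\rho)<\infty$.*

*(b) Under (D), every solution satisfies $\sup|V|+[u]_1\le NM$ on $(-1,0)\times\Sigma$, where $N=N(d,n,K,\omega,\Omega,\Sigma)$.*

*(c) There is $\varepsilon>0$ with the following property. If $n=1$, if $A=A(x^d)$ is symmetric and of bounded variation with $|A-I|\le\varepsilon$, and if $u\in H^1_0(\Omega)$ satisfies $\operatorname{div}(ADu)\in C_c^\infty(\Omega)$, then $V$ is bounded on $\Sigma$.*

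*The constant in (b) depends on $\Sigma$ only through $L$.*

**Theorem 3 (modulus of continuity).** *Assume (H), and let $\Omega$, $\Sigma$, $L$ be as in Theorem 2(a). For $z_i=(t_i,x_i)\in(-1,0)\times\Sigma$ and $r=|z_1-z_2|$,*
$$|V(z_1)-V(z_2)|\le NM\Big[r^\delta+\sum_{i=1}^2\theta(x_i)\log\Big(1+\frac{r^\delta}{\rho(x_i)^\delta}\Big)\Big],\tag{1.4}$$
*where $N=N(d,n,K,\delta,\Omega,L)$. In particular, if $\theta/\rho^{\alpha}$ is bounded on $\Sigma$ for some $\alpha\in(0,\delta]$, then $V$ is $\alpha$-Hölder on $(-1,0)\times\Sigma$.*

In the setting of [DX, Theorem 2.1], these theorems give the following.

**Corollary.** *Assume (H). Let $\Omega$ be a bounded $C^{1,\delta}$ domain with $\nu(0)=e_d$. All regions below are intersected with $\Omega\cap B_1$.*

1. *For every $\Lambda>0$, the estimate (b) holds in $\{\rho(x)\ge\exp(-\Lambda|x|^{-\delta})\}$.*
2. *For every $m\ge1$ and $c>0$, $V$ is $(\delta/m)$-Hölder in $\{\rho(x)\ge c|x|^m\}$.*
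3. *Suppose that $\Omega=\{x^d>|x'|^{1+\delta}\}$ near $0$, and let $h>0$ be continuous on $(0,1]$. Then (b) holds in $\{\rho(x)\ge h(|x|)\}$ if and only if $h(r)\ge\exp(-\Lambda r^{-\delta})$ on $(0,1]$ for some $\Lambda$.*

*Proof.* Since $|\hat x|\le2|x|$, we have $\theta(x)\le N|x|^\delta$. This gives 1, 2, and sufficiency in 3. If the condition in 3 fails, then $r_k^\delta\log(1/h(r_k))\to\infty$ for some $r_k\to0$. For large $k$, choose $x_k\in\Omega$ with $|x_k|=r_k$ and $\rho(x_k)=h(r_k)=o(r_k)$. Then $\theta(x_k)\ge cr_k^\delta$, so (a) fails. ∎

After rescaling, the case $m=1$ together with part 1 contains [DX, Theorem 2.1].

Where $\theta$ is not small, the next theorem improves on (1.3).

**Theorem 4 (the exponent $1/2$).** *Assume (H) and $A^{ij}=(A^{ji})^T$, and let $\Omega$ be a bounded $C^1$ domain. There is $\gamma=\gamma(d,n,K,\delta)>1/2$ such that, on $(-1,0)\times(\Omega\cap B_1)$,*
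$$|V|\le NM\rho^{\gamma-1},\qquad [u]_\gamma\le NM,$$
*where $N=N(d,n,K,\delta,\Omega)$. No exponent greater than $1/2$ works for all $K$. Without symmetry, no positive exponent works for all $K$.*

### 1.4. Method

The main point is that (1.2) is *linear* in $\beta$. We cut off the solution in a boundary layer, as in Dong–Kim [DK] and [DX], and estimate the error by duality. This first gives an error of size $\beta^{1/2}$. That suffices for a Lipschitz estimate down to the thickness of the layer, in the spirit of Kenig–Prange [KP] and Zhuge [Z]. The Lipschitz estimate then improves the error to $\beta$.

Exponential factors like the one in (1.2) are known for coefficients of small oscillation [KM] and for scalar nondivergence equations [AT]. Here the oscillation is large and there is no maximum principle.

Theorem 4 rests on the Rellich identity for coefficients independent of a transversal variable, as used in [JK, AAM].

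**Conventions.** By homogeneity we take $M=1$. Constants $N$ depend on $d,n,K,\omega,\delta$. They depend on $\Omega$ only when its regularity is assumed. If no $\delta$ is specified, take $\delta=1/2$.

## 2. Standard estimates

Put
$$H(z,r)=1+r^{-1}(|u|)_{Q_r(z)} .$$

**Lemma 2.1.** *If $r\le1$ and $Q_r(z)\subset Q_{10}$, then*
$$(|Du|^2+r^{-2}|u|^2)^{1/2}_{Q_{3r/4}(z)}\le N\big(r^{-1}(|u|)_{Q_r(z)}+\|g\|_\infty+r\|f\|_\infty\big)\le NH(z,r).$$

*Proof.* Scale to $r=1$, $z=0$, and let $p=2(d+2)/d$. Test (1.1) with $\zeta^2u$ for a cutoff $\zeta$, and apply the parabolic Sobolev inequality to the zero extension of $\zeta u$. Neither step needs regularity of $\Omega$. For $3/4\le s<s'\le7/8$ we obtain
$$\|Du\|_{L^2(Q_s)}+\|u\|_{L^p(Q_s)}\le N(s'-s)^{-1}\|u\|_{L^2(Q_{s'})}+N(\|g\|_\infty+\|f\|_\infty).$$
Interpolate $L^2$ between $L^1$ and $L^p$, and absorb the $L^p$ term by [G, Ch. V, Lemma 3.1]. ∎

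We use Dong's interior estimates [D, Theorems 2.1 and 2.2]. We state them after scaling, with the $L^2$ norm of $u$ replaced by its $L^1$ norm by means of Lemma 2.1.

**Interior estimates.** *Suppose that $\mathcal Pu=\operatorname{div}g+f$ in a whole cylinder $Q_r(z)$, where $r\le1$. Under (D), $V$ is continuous and*
$$\sup_{Q_{r/2}(z)}(|V|+r^{-1}|u|)+[u]_{1;Q_{r/2}(z)}\le NH(z,r).\tag{2.1}$$
*Under (H), with the norms of the data taken over $Q_r(z)$,*
$$\sup_{Q_{r/2}(z)}|V|+r^\delta[V]_{\delta;Q_{r/2}(z)}\le N\big(r^{-1}(|u|)_{Q_r(z)}+\|g\|_\infty+r^\delta[g]'_\delta+r\|f\|_\infty\big).\tag{2.2}$$

For an operator $\bar{\mathcal P}=-\partial_t+\operatorname{div}(\bar A(x^d)D\,\cdot\,)$, estimate (2.2) holds with every exponent in $(0,1)$. It also applies up to a plane $\{x^d=b\}$ on which the solution vanishes. To see this, reflect the solution and $f$ oddly. Reflect $\bar A^{ij}$ oddly if exactly one index equals $d$, and evenly otherwise.

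## 3. Proof of Theorem 1

Assume (D). In Lemmas 3.1–3.3 all cylinders lie in $Q_{10}$ and have radius at most $1$.

### 3.1. The excess

Given $z=(t,y)$ and $r$, write $\bar A=\bar A_{z,r}$ and $\bar g=\bar g_{z,r}$. The point $y$ need not lie on $\partial\Omega$. For $q\in\mathbb R^n$ define
$$\ell^r_q(x)=\mathbf 1_{\{x^d>y^d\}}\int_{y^d}^{x^d}\bar A^{dd}(s)^{-1}\big(q+\bar g_d(s)\big)\,ds .$$
In $\{x^d>y^d\}$, the field $\bar AD\ell^r_q-\bar g$ depends only on $x^d$, and its last component is $q$. Hence it is divergence free there.

Since $q\cdot(\bar A^{dd})^{-1}q\ge N^{-1}|q|^2$, we have
$$|D\ell_q^r|\le N(1+|q|),\qquad |q-\tilde q|\le Nr^{-1}(|\ell^r_q-\ell^r_{\tilde q}|)_{Q_r(z)} .\tag{3.1}$$
By (D), for $s\le r$,
$$s^{-1}\sup_{Q_s(z)}|\ell^r_q-\ell^s_q|\le N(r/s)^{d+2}\omega(r)(1+|q|).\tag{3.2}$$

Define the excess
$$E(z,r)=\min_q\ r^{-1}(|u-\ell^r_q|)_{Q_r(z)},$$
and let $q(z,r)$ be a minimizer. By (3.1),
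$$N^{-1}H(z,r)\le 1+|q(z,r)|+E(z,r)\le NH(z,r).\tag{3.3}$$
Finally, define the layer integral
$$S(z,r,b)=r^{-d-2}\int_{Q_{r/2}(z)\cap\{|x^d-y^d|<2br\}}|Du| .$$
Lemma 2.1 and the Cauchy–Schwarz inequality give
$$S(z,r,b)\le Nb^{1/2}H(z,r).\tag{3.4}$$

**Lemma 3.1.** *There is $\kappa=\kappa(d,n,K,\omega,\delta)\in(0,1/8]$ such that, whenever $0<b\le1$ and $\beta(y,r)\le b$,*
$$E(z,\kappa r)\le\tfrac12\kappa^\delta E(z,r)+N\big[(\omega(r)+b)H(z,r)+S(z,r,b)\big].$$

*Proof.* Translate $z$ to $0$ and replace $u$ by $r^{-1}u(r^2t,rx)$. The radius becomes $1$. With $\epsilon=\omega(r)\ge r$, the rescaled coefficients and data satisfy
$$\|A-\bar A\|_{L^2(Q_1)}+\|g-\bar g\|_{L^2(Q_1)}+\sup(|B|+|\hat B|+|C|+|f|)\le N\epsilon .$$
Write $E,H,S,q,\ell_q$ for the quantities at radius $1$, and put
$$\mathcal E=(\epsilon+b)H+S\le NH.$$
Until $\kappa$ is chosen, constants do not depend on it. If $b>\kappa$, then $E(0,\kappa)\le N\kappa^{-d-3}H\le N\kappa^{-d-4}\mathcal E$, which suffices. So assume $b\le\kappa$.

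*Step 1: cutting off.* Let $Q^b=Q_{1/2}\cap\{x^d>b\}$ and $\Gamma=Q_{1/2}\cap\{|x^d|<2b\}$. The equation holds in $Q^b$. Since $u=0$ for $x^d<-b$,
$$\int_\Gamma|u|\le4bS.\tag{3.5}$$
Let $\chi(x^d)$ equal $0$ for $x^d\le b$, equal $1$ for $x^d\ge2b$, and be linear in between. Put $J=ADu+Bu-g$ and
$$\hat u=\chi u-\ell_q+\ell_q(be_d).$$
Then $\hat u=0$ on $\{x^d=b\}$. Multiplying (1.1) by $\chi$ gives $\bar{\mathcal P}\hat u=\operatorname{div}F+F_0$ in $Q^b$, where
$$F=\chi\big[(\bar A-A)Du-Bu+g-\bar g\big]+\chi'\,(\bar A^{id}u)_{i\le d}-(1-\chi)\bar g,$$
$$F_0=\chi'J_d+\chi(f-\hat BDu-Cu).$$
Both functions are in $L^2(Q^b)$. By Lemma 2.1, (3.5), and the bound $(x^d-b)|\chi'|\le1$,
$$\int_{Q^b}|F|+(x^d-b)|F_0|\le N\mathcal E.\tag{3.6}$$

*Step 2: duality.* Extend $F$ and $F_0$ by zero outside $Q^b$. Let $v$ solve $\bar{\mathcal P}v=\operatorname{div}F+F_0$ in $(-1/4,0)\times\{x^d>b\}$, with zero initial and lateral data.

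Given $\eta$ with $|\eta|\le\mathbf 1_{Q^b}$, let $\psi$ solve
$$\psi_t+\operatorname{div}(\bar A^TD\psi)=\eta\quad\text{in }(-2,\infty)\times\{x^d>b\},$$
with $\psi=0$ for $t\ge0$ and on $\{x^d=b\}$. The energy inequality gives $\|\psi\|_{L^2}\le N$. After odd reflection and time reversal, (2.2) gives $|D\psi|\le N$ in $Q^b$. Hence $|\psi|\le N(x^d-b)$ there. By (3.6),
$$\Big|\int v\cdot\eta\Big|=\Big|\int_{Q^b}-F\cdot D\psi+F_0\cdot\psi\Big|\le N\mathcal E .$$
Thus $\|v\|_{L^1(Q^b)}\le N\mathcal E$.

Let $w=\hat u-v$ in $Q^b$, and $w=0$ in the rest of $Q_{1/2}$. We have $|\ell_q|\le NbH$ for $x^d\le b$. Together with (3.5), this gives
$$\|u-\ell_q-w\|_{L^1(Q_{1/2})}\le N\mathcal E,\qquad \|w\|_{L^1}\le N(E+\mathcal E)\le NH.\tag{3.7}$$

*Step 3: decay.* We have $\bar{\mathcal P}w=0$ in $Q^b$ and $w=0$ on $\{x^d=b\}$. Apply (2.2), with exponent $\delta'=(1+\delta)/2$, to the odd reflection of $w$ in $Q_{1/4}(0,be_d)$. The tangential derivatives of $w$ vanish on $\{x^d=b\}$. Let $p$ be the value of $\bar A^{dj}D_jw$ at $(0,be_d)$. Then $|p|\le N\|w\|_{L^1}$ and
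$$|D_dw-(\bar A^{dd})^{-1}p|\le N\kappa^{\delta'}\|w\|_{L^1}\quad\text{in }Q_\kappa\cap Q^b .$$
Integrating from $x^d=b$, we obtain
$$|w-(\ell_{q+p}-\ell_q)|\le N(\kappa^{1+\delta'}+b)\|w\|_{L^1}\quad\text{in }Q_\kappa .$$
Combine this with (3.7), and use (3.2) to replace $\ell_{q+p}$ by $\ell^\kappa_{q+p}$. The result is
$$E(0,\kappa)\le N_0\kappa^{\delta'}E+N\kappa^{-d-3}\mathcal E .$$
Choose $\kappa$ so that $N_0\kappa^{\delta'}\le\kappa^\delta/2$. ∎

### 3.2. Iteration and self-improvement

**Lemma 3.2.** *Let $r_k=\kappa^kR$, and write $E_k,H_k,q_k$ for the quantities at $(z,r_k)$. Suppose that $\epsilon_k\ge\omega(r_k)$ and $E_{k+1}\le\frac12E_k+\epsilon_kH_k$ for $0\le k<m$. Then*
$$H_m\le NH_0\exp\Big(N\sum_{k<m}\epsilon_k\Big).$$

*Proof.* By (3.1), the minimality of $q_{k+1}$, and (3.2),
$$|q_{k+1}-q_k|\le Nr_{k+1}^{-1}\big(|u-\ell^{r_{k+1}}_{q_k}|\big)_{Q_{r_{k+1}}(z)}\le N_1E_k+N\omega(r_k)H_k .$$
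Put $Y_k=1+|q_k|+2N_1E_k$, with $N_1\ge1$. By (3.3), $Y_k$ is comparable to $H_k$. The hypothesis and the last display give $Y_{k+1}\le(1+N\epsilon_k)Y_k$. ∎

The next lemma improves (3.4) to a linear bound.

**Lemma 3.3.** *If $0<b\le1$ and $\beta(y,r)\le b$, then $S(z,r,b)\le NbH(z,r)$.*

*Proof.* By (3.4) we may assume $b\le1/8$. Let $\tilde z=(\tilde t,\tilde y)\in\overline{Q_{r/2}(z)}$ with $\tilde y^d=y^d$. Then $Q_{r/2}(\tilde z)\subset Q_r(z)$, and
$$\beta(\tilde y,s)\le br/s\qquad(0<s\le r/2).$$
Let $r_k=\kappa^kr/2$, and let $m$ be the last index with $r_m\ge4br$. By Lemma 3.1 and (3.4), Lemma 3.2 applies at $\tilde z$ with
$$\epsilon_k=N\big(\omega(r_k)+(br/r_k)^{1/2}\big).$$
Here $\sum_{k<m}\epsilon_k\le N$. Therefore $H(\tilde z,4br)\le NH(z,r)$, and Lemma 2.1 gives
$$\int_{Q_{2br}(\tilde z)}|Du|\le N(br)^{d+2}H(z,r).$$
The layer in the definition of $S$ is covered by at most $Nb^{-d-1}$ such cylinders. ∎

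Combining Lemmas 3.1 and 3.3, and letting $b\downarrow0$ if $\beta(y,r)=0$, we obtain
$$E(z,\kappa r)\le\tfrac12\kappa^\delta E(z,r)+N\big(\omega(r)+\beta(y,r)\big)H(z,r).\tag{3.8}$$

### 3.3. Conclusion

Let $z=(t,y)$ with $-1<t<0$ and $|y|\le4$. Then $H(z,s)\le N$ for $1\le s\le4$. Apply Lemma 3.2 with $R=1$ and (3.8). Since $\beta(y,\kappa^k)\le\kappa^{-1}\beta(y,r)$ for $\kappa^k\le r\le\kappa^{k-1}$, we get
$$H(z,s)\le N_*\exp\Big(N_*\int_s^1\beta(y,r)\frac{dr}r\Big),\qquad 0<s\le1.\tag{3.9}$$

Let $x\in\Omega\cap B_2$ and $\rho=\rho(x)$. Then $Z_{\rho/2}(x)\subset\Omega\cap Z_{2\rho}(\hat x)$, so (2.1) gives
$$\sup_{Q_{\rho/4}(t,x)}\big(|V|+|u|/\rho\big)+[u]_{1;Q_{\rho/4}(t,x)}\le NH\big((t,\hat x),2\rho\big).\tag{3.10}$$
This proves (1.2), after enlarging $N_*$.

Now let $\Omega$ be a bounded $C^1$ domain. There is an increasing function $\varpi$ with $\varpi(0+)=0$ such that, for $y\in\partial\Omega$ and $x\in Z_r(y)$,
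$$\nu(y)\cdot(x-y)\ge-r\varpi(r)\ \text{ if }x\in\Omega,\qquad \nu(y)\cdot(x-y)\le r\varpi(r)\ \text{ if }x\notin\Omega .$$
One can take $\varpi$ to be a Dini function in a $C^{1,\mathrm{Dini}}$ domain, and $\varpi(r)=Nr^\delta$ in a $C^{1,\delta}$ domain.

Our hypotheses are invariant under $x^d\mapsto-x^d$. So, when working at a given $y$, we may assume $\nu^d(y)\ge0$. Then
$$\beta(y,r)\le2\theta(y)+2\varpi(r).\tag{3.11}$$
Indeed, this is trivial if $\theta(y)\ge1/2$, and otherwise it follows from $\nu^d(y)\ge1/2$. If $\varpi$ is a Dini function, (3.9) becomes
$$H((t,y),s)\le Ns^{-2N_*\theta(y)},\qquad 0<s\le4.\tag{3.12}$$
Together with (3.10), this proves (1.3). ∎

**Remark.** Taking $y=0$ in (3.9) and using (2.1), we see that $V$ is bounded in every nontangential region $\{\rho(x)\ge c|x|\}\cap B_1$ as soon as $\int_0^1\beta(0,r)\,dr/r<\infty$. No other regularity of $\partial\Omega$ is needed.

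## 4. Lipschitz and Hölder estimates on $\Sigma$

**Proof of (a)⇒(b) in Theorem 2.** The bound for $V$ is (1.3). Let $z_1,z_2\in(-1,0)\times\Sigma$, and put $r=|z_1-z_2|$ and $\rho_i=\rho(x_i)$. If $r\le\rho_i/4$ for some $i$, apply (3.10) and (3.12) at $(\max(t_1,t_2),x_i)$. Otherwise (1.3) gives $|u(z_1)|+|u(z_2)|\le N(\rho_1+\rho_2)\le Nr$. ∎

The implication (b)⇒(c) is immediate. For Theorem 3 we need a local oscillation estimate.

**Lemma 4.1.** *Assume (H), and let $\Omega$ be a bounded $C^{1,\delta}$ domain. Let $x\in\Omega\cap B_2$, $-1<t<0$, $\rho=\rho(x)$ and $\theta=\theta(x)$. Then*
$$\rho^\delta[V]_{\delta;Q_{\rho/4}(t,x)}\le N(\theta+\rho^\delta)\rho^{-2N_*\theta}.$$

*Proof.* If $\theta\ge1/2$ or $\rho\ge1/2$, this follows from (2.2) and (3.12). Otherwise put $y=\hat x$ and $z=(t,y)$, and assume $\nu^d(y)>0$.

Choose $R\in(\kappa,1]$ and $m\ge0$ with $\kappa^mR=2\rho$, and let $r_k=\kappa^kR$. We have $E(z,R)\le N$. By (3.8), (3.11) and (3.12),
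$$E(z,r_{k+1})\le\tfrac12\kappa^\delta E(z,r_k)+N(\theta+r_k^\delta)\rho^{-2N_*\theta}\qquad(k<m).$$
Iterating gives
$$E(z,2\rho)\le N(\theta+\rho^\delta)\rho^{-2N_*\theta}.\tag{4.1}$$

Let $q=q(z,2\rho)$ and $\ell=\ell_q^{2\rho}$. Since $x-y=\rho\nu(y)$ and $\nu^d(y)>1/2$, the cylinder $Q_{\rho/2}(t,x)$ lies above the level $y^d$. In this cylinder $\mathcal P(u-\ell)=\operatorname{div}\tilde g+\tilde f$, where
$$\tilde g=g-\bar g-(A-\bar A)D\ell-B\ell,\qquad \tilde f=f-\hat BD\ell-C\ell .$$
Since $\ell$ depends only on $x^d$, we have there
$$\|\tilde g\|_\infty+\rho^\delta[\tilde g]'_\delta+\rho\|\tilde f\|_\infty\le N\rho^\delta H(z,2\rho).$$
The analogue of $V$ for the pair $(u-\ell,\tilde g)$ is $V-(0,q)$. Apply (2.2) to $u-\ell$, and use (4.1) and (3.12). ∎

**Proof of Theorem 3.** Write $\rho_i=\rho(x_i)$ and $\theta_i=\theta(x_i)$. If $r\le\rho_i/4$ for some $i$, Lemma 4.1 gives
$$|V(z_1)-V(z_2)|\le N\big(r^\delta+\theta_i(r/\rho_i)^\delta\big),$$
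which implies (1.4). So assume $\rho_1,\rho_2<4r$. Since $V$ is bounded on $(-1,0)\times\Sigma$, we may also assume that $r$ is small, depending on $\Omega$.

Near $\hat x_1$, the domain lies above a graph in the direction $e=\nu(\hat x_1)$ with Lipschitz constant at most $1$. Hence, for $0\le s\le8r$, the point $\xi=x_i+se$ lies in $\Omega\cap B_2$ and satisfies
$$\tfrac12(\rho_i+s)\le\rho(\xi)\le\rho_i+s,\qquad \theta(\xi)\le\theta_i+N(\rho_i+s)^\delta .$$
In particular, $\theta(\xi)\log(1/\rho(\xi))\le L+N$. By Lemma 4.1,
$$|V(t_i,\xi)-V(\tilde z)|\le N\big(\theta_i+(\rho_i+s)^\delta\big)$$
whenever $|\tilde z-(t_i,\xi)|\le(\rho_i+s)/8$ and $\tilde z$ has time coordinate in $(-1,0)$.

Move from $s=0$ to $s=8r$ in steps that multiply $\rho_i+s$ by $9/8$, the last step possibly being shorter. Since $r/\rho_i>1/4$, there are at most $N\log(1+(r/\rho_i)^\delta)$ steps. The terms $(\rho_i+s)^\delta$ sum to at most $Nr^\delta$. The two endpoints $(t_i,x_i+8re)$ are at distance $r$, so one more step joins them. This proves (1.4).

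The last assertion follows from $\log(1+s^\delta)\le(\delta/\alpha)s^\alpha$ for $s\ge0$. ∎

## 5. Necessity in Theorem 2

We use the following fact, due to Caffarelli [C]; see also [CS, Ch. 11]. *Suppose that a domain $G$ lies above a Lipschitz graph near $X_*\in\partial G$. Suppose that, near $X_*$, the function $v$ is positive and harmonic in $G$ and vanishes continuously on $\partial G$. Then, in a smaller neighbourhood of $X_*$,*
$$|Dv|\ge c\,v/\operatorname{dist}(\cdot,\partial G).\tag{5.1}$$

Assume that (a) fails. We show that (c) fails. Choose $x_k\in\Sigma$, $k\ge1$, with
$$2^{-k}\theta_k\log(1/\rho_k)\to\infty,\qquad\text{where }\theta_k=\theta(x_k)>0,\quad\rho_k=\rho(x_k).\tag{5.2}$$
Then $\rho_k\to0$. After passing to a subsequence, which preserves (5.2), we may assume that $y_k:=\hat x_k\to y_*\in\partial\Omega$, and that $\nu(y_k)\cdot e\ge1/2$ with $e=\nu(y_*)$. The constants below do not depend on $k$.

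**Step 1: the coefficients.** For $0<\varepsilon\le1/4$ put
$$\Psi(s)=-\varepsilon\sum_{k\ge1}2^{-k}|s-y_k^d|,\qquad T(x)=x+\Psi(x^d)e .$$
The function $\Psi$ is concave with Lipschitz constant at most $\varepsilon$. So $T$ is a bi-Lipschitz map of $\mathbb R^d$ onto itself. Define
$$A=(\det DT)\,(DT)^{-1}(DT)^{-T}.$$
This matrix is symmetric, depends only on $x^d$, has bounded variation, and satisfies $|A-I|\le N(d)\varepsilon$.

Take $f\in C_c^\infty(\Omega)$ with $f\le0$ and $f\not\equiv0$. Let $u\in H_0^1(\Omega)$ solve $\operatorname{div}(ADu)=f$. By the De Giorgi–Nash–Moser theory, $u$ is positive in $\Omega$ and continuous on $\overline\Omega$.

The function $v=u\circ T^{-1}$ is positive in $G=T(\Omega)$ and vanishes on $\partial G$. By the choice of $A$, it is harmonic at the points of $G$ within a fixed distance $r_1$ of $\partial G$. The map $T$ sends each line parallel to $e$ increasingly onto itself. Hence $G$ lies above a Lipschitz graph near $T(y_*)$, and (5.1) applies there.

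**Step 2: $G$ almost contains a reentrant wedge at $T(y_k)$.** Fix $k$, write $\nu=\nu(y_k)$, and translate both spaces so that $y_k=T(y_k)=0$. Then $\Psi(0)=0$. The one-sided derivatives $a_\pm=\Psi'(0\pm)$ satisfy
$$a_--a_+\ge\varepsilon2^{-k},\qquad \Psi(s)\le a_\pm s\quad\text{for all }s.$$
Put
$$m_\pm=\nu-\frac{a_\pm\,\nu\cdot e}{1+a_\pm e^d}\,e_d,\qquad \mu_\pm=\frac{m_\pm}{|m_\pm|}.$$
Then $|m_\pm-\nu|\le1/3$, so $\mu_\pm\cdot\nu\ge1/2$. Direct computation gives $m_\pm\cdot e>0$ and $m_\pm\cdot(x+a_\pm x^de)=\nu\cdot x$. Therefore $m_\pm\cdot T(x)\le\nu\cdot x$ for all $x$. Since $\nu\cdot x\le N|x|^{1+\delta}$ outside $\Omega$, we get
$$\mu_\pm\cdot X\le N|X|^{1+\delta}\qquad(X\notin G).\tag{5.3}$$

The angle $\alpha\in(0,\pi)$ between $\mu_+$ and $\mu_-$ satisfies
$$\alpha\ge\sin\alpha=\frac{(a_--a_+)(\nu\cdot e)\,|\nu\wedge e_d|}{|m_+||m_-|(1+a_+e^d)(1+a_-e^d)}\ge c\,\varepsilon2^{-k}\theta_k.\tag{5.4}$$
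Let $W=\{\mu_+\cdot X>0\}\cup\{\mu_-\cdot X>0\}$. This is a wedge of opening $\pi+\alpha$. Put
$$\lambda=\frac{\pi}{\pi+\alpha}\in(\tfrac12,1),\qquad\sigma=\lambda(1+\delta).$$
Let $(\varrho,\varphi)$ be polar coordinates of the projection of $X$ onto the plane spanned by $\mu_\pm$, with $\varphi=0$ on the bisector. Define $h=\varrho^\lambda\cos\lambda\varphi$ in $W$, and $h=0$ elsewhere. Then $h$ is positive and harmonic in $W$, and $|h(X)-h(Y)|\le N|X-Y|^\lambda$ on $\mathbb R^d$.

By (5.3), if $X\notin G$, then $X-2N|X|^{1+\delta}\nu\notin W$. Hence
$$h(X)\le N_1|X|^\sigma\qquad(X\notin G).\tag{5.5}$$

**Step 3: a barrier.** In $W$ we have $h\le|X|^\lambda$ and $\varrho\le|X|$. Therefore
$$\Delta h^{1+\delta}=\delta(1+\delta)\lambda^2h^{\delta-1}\varrho^{2\lambda-2}\ge\tfrac\delta4|X|^{\sigma-2},\qquad\Delta|X|^\sigma\le2d\,|X|^{\sigma-2}.$$
With $N_2=32dN_1/\delta$, the function
$$P=h+N_2h^{1+\delta}-4N_1|X|^\sigma$$
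is thus subharmonic in $W$. Fix $r_0<\min(1,r_1)$ with $N_2r_0^{\delta/2}\le1$. In $\overline{B_{r_0}}$ we have
$$P\le2h-4N_1|X|^\sigma\le2.$$
By (5.5), $P\le0$ on $(\partial G\cup\partial W)\cap\overline{B_{r_0}}$.

Suppose that $|X|=r_0$ and $P(X)>0$. The function $h-N_1|\cdot|^\sigma$ is then at least $N_1r_0^2$ at $X$. It is nonpositive outside $G$, and it is $\frac12$-Hölder on $B_2$ uniformly in $k$. Hence $\operatorname{dist}(X,\mathbb R^d\setminus G)\ge c$, and so $v(X)\ge c_1>0$.

The maximum principle now gives $v\ge c_1P/2$ in $G\cap W\cap B_{r_0}$.

**Step 4: blow-up.** The point $X_k=T(x_k)=T(\rho_k\nu)$ satisfies $|X_k|\le2\rho_k$ and $\mu_+\cdot X_k\ge\rho_k/4$. Since $h\ge\pi^{-1}\varrho^{\lambda-1}\operatorname{dist}(\cdot,\partial W)$ in $W$, we have $h(X_k)\ge c\rho_k^\lambda$. For large $k$ it follows that
$$v(X_k)\ge c\rho_k^\lambda-N\rho_k^{\lambda(1+\delta)}\ge\tfrac c2\rho_k^\lambda .$$
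Near $\partial\Omega$, the continuous functions $|V|$ and $|Dv|\circ T$ are comparable almost everywhere, hence everywhere. By (5.1), (5.4) and (5.2),
$$|V(x_k)|\ge c\rho_k^{\lambda-1}\ge c\exp\big(c\,\varepsilon2^{-k}\theta_k\log(1/\rho_k)\big)\to\infty .$$
Since $\varepsilon$ is arbitrary, (c) fails. This completes the proof of Theorem 2. ∎

**Remark.** Given $y\in\partial\Omega$ with $\theta(y)>0$, take $e=\nu(y)$ and $\Psi(s)=-\frac14|s-y^d|$. The same proof gives a two-phase laminate with $|V(y+s\nu(y))|\ge c's^{-c\theta(y)}$ for small $s$, where $c>0$ is absolute. So the exponent in (1.3) is optimal up to a constant factor.

## 6. Proof of Theorem 4

In this section the superscript $+$ denotes intersection with $\{x^1>0\}$. Thus the flat boundary *crosses* the layers.

We use the following iteration lemma [G, Ch. III, Lemma 2.1]. Let $0<a'<a$, and let $\Phi\ge0$ be nondecreasing with
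$$\Phi(r)\le N_1\big((r/R)^a+\eta\big)\Phi(R)+N_2R^{a'}\qquad(r\le R\le R_0).$$
If $\eta\le\eta_0(N_1,a,a')$, then $\Phi(r)\le N(R_0^{-a'}\Phi(R_0)+N_2)r^{a'}$ for $r\le R_0$.

**Lemma 6.1.** *Let $d=2$, and let $\bar A=\bar A(x^2)$ be symmetric. Suppose that $w\in H^1(B_R^+)$ solves $\operatorname{div}(\bar ADw)=0$ and vanishes on $\{x^1=0\}$. There is $\gamma_0=\gamma_0(n,K)\in(\frac12,1)$ such that*
$$\int_{B_r^+}|Dw|^2\le N(r/R)^{2\gamma_0}\int_{B_R^+}|Dw|^2\qquad(r\le R).$$

*Proof.* If we mollify $\bar A$ and keep the boundary values on $\partial B_R^+$, the solutions converge to $w$ in $H^1$. So we may assume that $\bar A$ is smooth, and hence that $w$ is smooth up to the flat boundary. Put
$$m(r)=r^{-1}\int_{B_r^+}|Dw|^2,\qquad\phi(x^2)=\bar A^{11}D_1w(0,x^2).$$
Symmetry and $D_1\bar A=0$ give the Rellich identity
$$D_1(\bar A^{ij}D_jw\cdot D_iw)=2D_i(\bar A^{ij}D_jw\cdot D_1w).$$
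Integrate it against a cutoff supported in $B_r$, and use $D_2w=0$ on $\{x^1=0\}$. This gives
$$\int_{-r/2}^{r/2}|\phi|^2\le Nm(r).\tag{6.1}$$

Extend $w$ by zero to $B_R$. For $s\le R/2$,
$$\int_{B_s}\bar ADw\cdot D\psi=-\int_{-s}^s\phi\cdot\psi(0,\cdot)\qquad\text{for all }\psi\in H^1_0(B_s).$$
Let $v\in H_0^1(B_s)$ satisfy the same identity. The trace embedding into $L^6$ and Hölder's inequality give
$$\int_{-s}^s|v(0,\xi)|^2|\xi|^{-1/2}\,d\xi\le Ns^{1/2}\|Dv\|_{L^2}^2.$$
Taking $\psi=v$, we deduce
$$\|Dv\|_{L^2}^2\le Ns^{1/2}\int_{-s}^s|\xi|^{1/2}|\phi(\xi)|^2\,d\xi .$$

The function $w-v$ solves the homogeneous system in the whole disc $B_s$. By (2.2) and Poincaré's inequality, its Dirichlet integral over $B_{\tau s}$ is at most $N\tau^2$ times that over $B_s$, for $0<\tau<1$. Therefore
$$m(\tau s)\le N\tau\,m(s)+N\tau^{-1}\int_{-s}^s(|\xi|/s)^{1/2}|\phi(\xi)|^2\,d\xi .$$
Fix $\tau$ with $N\tau\le1/2$, and sum over $s=s_k=\tau^kr/2$, $k\ge0$. The sum of $(|\xi|/s_k)^{1/2}$ over those $k$ with $s_k>|\xi|$ is bounded. Hence (6.1) gives $\sum_km(s_k)\le Nm(r)$. It follows that
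$$I(r):=\int_0^rm(s)\frac{ds}s\le N_1m(r)=N_1rI'(r)\qquad(r\le R),$$
where we may take $N_1>1$. Thus $r^{-1/N_1}I(r)$ is nondecreasing. For $r\le R/2$ we conclude that
$$m(r)\le2I(2r)\le N(r/R)^{1/N_1}m(R).$$
Take $2\gamma_0=1+1/N_1$. ∎

**Lemma 6.2.** *Let $d\ge2$, let $\bar A=\bar A(x^d)$ be symmetric, and let $\frac12<\gamma_1<\gamma_0$. Suppose that $\bar{\mathcal P}w=0$ in $Q_R^+$ and $w=0$ on $\{x^1=0\}$. Then*
$$\int_{Q_r^+}|Dw|^2\le N(r/R)^{d+2\gamma_1}\int_{Q_R^+}|Dw|^2\qquad(r\le R).$$

*Proof.* Normalize so that $R=1$ and $\|Dw\|_{L^2(Q_1^+)}=1$. Then $\|w\|_{L^2(Q_1^+)}\le N$.

Let $\xi=(t,x^2,\dots,x^{d-1})$. The problem is invariant under translations in $\xi$. Mollify in $\xi$ and use the test functions $\zeta^2w$ and $\zeta^2w_t$ repeatedly. This shows that every derivative $D_\xi^kw$ solves the same problem, with
$$\|D^k_\xi w\|_{L^2(Q_{3/4}^+)}+\|DD^k_\xi w\|_{L^2(Q_{3/4}^+)}\le N_k.$$
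Let $B_s^+$ now denote half-discs in the $(x^1,x^d)$-plane. By Sobolev embedding in $\xi$,
$$\|D_\xi^kw(\xi,\cdot)\|_{H^1(B_{1/2}^+)}\le N\qquad(k\le2)$$
whenever $-\frac1{16}<t<0$ and $|(x^2,\dots,x^{d-1})|<\frac14$.

On these slices,
$$\sum_{i,j\in\{1,d\}}D_i(\bar A^{ij}D_jw)=D_1G_1+D_dG_d+G_0,$$
where
$$G_i=-\sum_{1<j<d}\bar A^{ij}D_jw\quad(i=1,d),\qquad G_0=w_t-\sum_{1<i<d}\sum_{j=1}^d\bar A^{ij}D_iD_jw .$$
The function $G_0$ is bounded in $L^2(B_{1/2}^+)$. The derivatives $D_jw$ with $1<j<d$, and hence $G_1$ and $G_d$, are bounded in $L^p(B_{1/2}^+)$ for each $p<\infty$. Choose $p$ with $2-4/p=2\gamma_1$.

Let $\Phi(s)=\int_{B_s^+}(|D_1w|^2+|D_dw|^2)$. Compare $w$ with the solution of the homogeneous planar system that has the same values on $\partial B_s^+$. The energy inequality and Lemma 6.1 give
$$\Phi(r)\le N(r/s)^{2\gamma_0}\Phi(s)+Ns^{2\gamma_1}\qquad(r\le s\le\tfrac12).$$
By the iteration lemma, $\Phi(r)\le Nr^{2\gamma_1}$. The remaining derivatives obey the same bound by Hölder's inequality. For $r\le1/4$, integrate over $\xi$, which ranges over a set of measure at most $Nr^d$. The case $r>1/4$ is trivial. ∎

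**Proof of the estimates in Theorem 4.** It suffices to prove
$$H((t,y),r)\le Nr^{\gamma-1}\qquad(-1<t<0,\ y\in\partial\Omega\cap B_2,\ 0<r\le2).\tag{6.2}$$
Indeed, (3.10) then gives $|V|\le N\rho^{\gamma-1}$, $|u|\le N\rho^\gamma$, and $[u]_{1;Q_{\rho/4}(t,x)}\le N\rho^{\gamma-1}$. The two cases at the start of Section 4 then give $[u]_\gamma\le N$.

Put $\theta_0=1/(16N_*)$. If $\theta(y)\le\theta_0$, then (3.11) gives $\beta(y,r)\le4\theta_0$ for small $r$, uniformly in $y$. By (3.9), $H((t,y),r)\le Nr^{-1/4}$. So (6.2) holds at these points for every $\gamma\le3/4$.

Suppose now that $\theta(y)>\theta_0$. Translate $(t,y)$ to the origin, and rotate the variables $x'$ so that $\nu^1(y)=\theta(y)$. In a neighbourhood of uniform size,
$$\Omega=\{x^1>\phi(x^2,\dots,x^d)\},\qquad|D\phi|\le2/\theta_0,$$
and $D\phi$ has a uniform modulus of continuity. Replace $x^1$ by $x^1-\phi$. This change of variables has Jacobian determinant one and leaves $x^d$ unchanged.

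The new lower-order coefficients and data are bounded. By (H) and the continuity of $D\phi$, the new leading coefficient satisfies
$$\|A-\bar A(x^d)\|_{L^\infty(Q_R^+)}\le\varpi_1(R)\to0\qquad(R\to0),$$
uniformly in $(t,y)$. Here $\bar A$ is symmetric, with ellipticity constants depending only on $d$, $K$ and $\theta_0$. Fix $\gamma_1$ as in Lemma 6.2 for these constants, and fix $\gamma$ with $\frac12<\gamma<\min(\gamma_1,\frac34)$.

Let $\Phi(R)=\int_{Q_R^+}|Du|^2$. Solve $\bar{\mathcal P}v=\bar{\mathcal P}u$ in $Q_R^+$ with zero data on the parabolic boundary. The energy and Poincaré inequalities give
$$\int_{Q_R^+}|Dv|^2\le N\big(\varpi_1(R)^2+R^2\big)\Phi(R)+NR^{d+2}.$$
Applying Lemma 6.2 to $u-v$, we obtain
$$\Phi(r)\le N\big((r/R)^{d+2\gamma_1}+\varpi_1(R)^2+R^2\big)\Phi(R)+NR^{d+2\gamma}.$$
The iteration lemma and Lemma 2.1 yield $\Phi(r)\le Nr^{d+2\gamma}$ for small $r$. By Poincaré's inequality, $(|u|)_{Q_r^+}\le Nr^\gamma$. Returning to the original variables gives (6.2). ∎

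**Proof of the optimality statements.** It suffices to give examples in the half-plane $\{x^1>0\}$, with coefficients depending on $x^2$. One then adds dummy variables and takes a smooth bounded domain that agrees with the half-space in $Z_{10}$. Let $(\varrho,\varphi)$ be polar coordinates.

For $k>0$, the map $T(x)=(x^1-k|x^2|,x^2)$ sends the half-plane onto a sector of opening $\pi+2\arctan k$. Put $\lambda=\pi/(\pi+2\arctan k)$. Then $u=(\varrho^\lambda\cos\lambda\varphi)\circ T$ vanishes on $\{x^1=0\}$ and solves $\operatorname{div}(ADu)=0$ with the symmetric laminate $A=(DT)^{-1}(DT)^{-T}$. It is homogeneous of degree $\lambda$, and $\lambda\downarrow1/2$ as $k\to\infty$.

For the nonsymmetric case we use the example of Kenig, Koch, Pipher and Toro [KKPT]. Given any $\lambda\in(0,1)$, let
$$A^{11}=A^{22}=1,\qquad A^{21}=-A^{12}=\cot(\lambda\pi/2)\operatorname{sgn}x^2,\qquad u=\varrho^\lambda\sin\big(\lambda(\tfrac\pi2-|\varphi|)\big).$$
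The function $u$ is harmonic in each quadrant and vanishes on $\{x^1=0\}$. Its flux $A^{21}D_1u+D_2u$ vanishes on both sides of $\{x^2=0\}$. Hence $u$ is a weak solution, homogeneous of degree $\lambda$. ∎
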